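# The linear-non-linear substitution 2-monad via free structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a map of 2-monads $\lambda:L\to M$, Hyland and Tasson associate a 2-monad $Q$ defined by a colax colimit, and they identify its algebras with the objects of a Structure 2-category. We give a short, self-contained proof of their theorem. We first show that the colimit $QX$ is the free structure on $X$. The 2-monad then comes from an adjunction, and its algebras are identified by one naturality calculation and the cancellation of a split epimorphism.

&nbsp;

In Linear Logic [6] and the differential $\lambda$-calculus [4], some variables may be copied and discarded while others must be used exactly once. Each discipline has its 2-monad of contexts: the one for categories with products, and the one for symmetric monoidal categories. A treatment of substitution by Kleisli bicategories [5] requires a single 2-monad for contexts which mix the two.

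Hyland and Tasson [7] obtain it from a construction which applies to any map of 2-monads $\lambda:L\to M$. They take $QX$ to be the colax colimit of $\lambda_X:LX\to MX$ among $L$-algebras. Their main theorem says that $Q$ is a 2-monad, and that its 2-category of strict algebras is isomorphic to a 2-category of objects with compatible $L$-algebra and left-semi $M$-algebra structures.

Their proof, given in sketches, builds the 2-functor and its multiplication directly. It then shows that $L\to Q$ is a map of monads and that $M\to Q$ is a left-semi map of monads, a notion introduced for the purpose. Structure is transported along these maps to an arbitrary $Q$-algebra, and further diagram arguments establish the compatibility conditions.

We replace this development by one universal property: $QX$ is the free structure on $X$. Functoriality, naturality and the monad laws are then automatic. Moreover every $Q$-algebra is a split quotient of a free structure, and so inherits all the axioms at once. Left-semi maps of monads, the transport result and the separate compatibility arguments are no longer needed.

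The definitions, the theorem and the structure carried by $QX$ are due to Hyland and Tasson. So is the evaluation map $QY\to Y$ of a structure $Y$, which is the counit of our adjunction. Descent along a split quotient is the idea behind Beck's theorem and the usual proof that varieties are monadic [9, VI.7–8]. Bourke and Garner [2, §4] use a colimit of an arrow to construct the free split adjunction on it, and our freeness statement is a relative of theirs. Petrişan and Sarkis [10] prove a one-dimensional analogue of the case $L=\mathrm{Id}$ by direct calculation. None of these results is assumed here.

We work in an arbitrary 2-category $\mathcal K$. As in [1], $T\text{-Alg}_s$ denotes the 2-category of strict algebras, strict maps and algebra 2-cells of a 2-monad $T$. Our only hypothesis is that the colimits defining $Q$ exist. This holds in the setting of [7], where $L\text{-Alg}_s$ is cocomplete.

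### Content

Section 1 recalls maps of 2-monads, the Structure 2-category, colax colimits and 2-adjunctions. The proof occupies Section 2. We attach a cocone to each cell into a structure (Subsection 2.1), and show that the colimit is a structure (Subsection 2.2) and is free (Subsection 2.3). The two halves of the main result, Theorems 7 and 9, follow in Subsection 2.4. Section 3 returns to the motivating example.

## 1 Background

### 1.1 Cells and maps of 2-monads

A *cell* is a 1-cell or a 2-cell, and we identify a 1-cell with its identity 2-cell. Juxtaposition is horizontal composition and $\circ$ is vertical composition. Thus $\varepsilon z=z$ says that $\varepsilon z$ is the identity 2-cell on $z$. An equation between cells implies the corresponding equations between their sources and between their targets. We drop subscripts when the types determine them.

Fix a strict map of 2-monads $\lambda:(L,\eta^L,\mu^L)\to(M,\eta^M,\mu^M)$ on $\mathcal K$. An *$L$-cell* is a cell of $L\text{-Alg}_s$, that is, a cell $\theta$ between $L$-algebras with $\theta\,w=w\,L\theta$, where $w$ denotes the actions.

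The objects $LX$ and $MX$ are $L$-algebras with actions $\mu^L_X$ and $\mu^M_X\lambda_{MX}$. The map $\lambda_X$ is an $L$-cell, and so are $Lg$ and $Mg$ for every cell $g$ of $\mathcal K$.

### 1.2 The Structure 2-category

**Definition 1** ([7, §§1.2, 2.3]). A *structure* is an object $X$ with three *operations*
$$w:LX\to X,\qquad z:MX\to X,\qquad \varepsilon:f\Rightarrow 1_X\quad\text{where } f=z\,\eta^M,$$
subject to the axioms
$$
\begin{aligned}
&\text{(S1)}\quad w\,\eta^L=1,\qquad w\,\mu^L=w\,Lw;\\
&\text{(S2)}\quad z\,\mu^M=z\,Mz,\qquad \varepsilon z=z=z\,M\varepsilon;\\
&\text{(S3)}\quad \varepsilon w=w\,L\varepsilon;\\
&\text{(S4)}\quad f w=z\,\lambda.
\end{aligned}
$$
We write an operation uniformly as a cell $\omega$ from $TX$ to $X$, with $(\omega,T)$ one of $(w,L)$, $(z,M)$, $(\varepsilon,\mathrm{Id})$. A cell $\theta$ *preserves* $\omega$ if $\theta\,\omega=\omega\,T\theta$.

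The *Structure 2-category* $\mathcal S$ has the structures as objects. Its 1-cells are those of $\mathcal K$ which preserve all three operations. Its 2-cells are the 2-cells between these which preserve $w$ and $z$. We call the cells of $\mathcal S$ *$\mathcal S$-cells*.

**Remark 2.** In the language of [7], (S1) makes $X$ an $L$-algebra and (S2) makes it a left-semi $M$-algebra. Axiom (S3) says that $f$ and $\varepsilon$ are $L$-cells. Axiom (S4) says that the two induced left-semi $L$-algebra structures agree.

We record two consequences. Taking sources in (S2), and using $f\varepsilon=z\,M\varepsilon\,\eta^M$, gives
$$fz=z=z\,Mf,\qquad f\varepsilon=f. \tag{1}$$
Also $z$ is an $L$-cell, since
$$z\,\mu^M\lambda_{MX}=z\,Mz\,\lambda_{MX}=z\,\lambda_X\,Lz=f\,w\,Lz=w\,L(fz)=w\,Lz. \tag{2}$$

### 1.3 Colax colimits

A *cocone* under $\lambda_X$, with vertex an $L$-algebra $Y$, is a triple of $L$-cells
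$$a:LX\to Y,\qquad b:MX\to Y,\qquad \varphi:b\lambda_X\Rightarrow a.$$
A morphism $(a,b,\varphi)\to(a',b',\varphi')$ is a pair of $L$-cells $\rho:a\Rightarrow a'$ and $\sigma:b\Rightarrow b'$ such that $\rho\circ\varphi=\varphi'\circ(\sigma\lambda_X)$.

**Definition 3.** The *colax colimit* of $\lambda_X$ is an $L$-algebra $(QX,u)$ with a cocone $\kappa=(k,\ell,\alpha)$ such that, for each $L$-algebra $Y$, composition with $\kappa$ is an isomorphism from $L\text{-Alg}_s(QX,Y)$ to the category of cocones with vertex $Y$. Here
$$p\kappa=(pk,\,p\ell,\,p\alpha)\ \text{ for a 1-cell }p,\qquad \theta\kappa=(\theta k,\,\theta\ell)\ \text{ for a 2-cell }\theta.$$

So maps of $L$-algebras out of $QX$ can be compared on $k$, $\ell$ and $\alpha$, and parallel 2-cells of $L$-algebras on $k$ and $\ell$. We assume that $QX$ exists for every $X$, and we put $\eta_X=k\,\eta^L_X:X\to QX$.

### 1.4 Adjunctions

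We use only the following elementary fact of enriched category theory (see [8, §1.11] and [3]). Let $U:\mathcal A\to\mathcal K$ be a 2-functor. Suppose that for each $X$ we have an object $FX$ and a 1-cell $\eta_X:X\to UFX$ such that, for all $Y$, the functor
$$\mathcal A(FX,Y)\to\mathcal K(X,UY),\qquad \theta\mapsto U\theta\;\eta_X$$
is an isomorphism, with inverse $g\mapsto g^\sharp$. Then $Fg=(\eta\,g)^\sharp$ defines a left 2-adjoint of $U$. The composite $UF$ is a 2-monad with unit $\eta$ and multiplication $U(1_{UFX})^\sharp$. There is a *comparison* 2-functor $\mathcal A\to UF\text{-Alg}_s$, which sends $Y$ to $(UY,\,U(1_{UY})^\sharp)$ and acts as $U$ on cells.

## 2 The colimit as a free structure

### 2.1 The cocone of a cell

Let $Y$ be a structure and $g$ a cell of $\mathcal K$ from $X$ to $Y$. Put
$$a=w\,Lg,\qquad b=z\,Mg.$$
These are $L$-cells, the second by (2). By (S4), (1) and (S2),
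$$b\lambda=z\,\lambda\,Lg=fa,\qquad fb=b,\qquad \varepsilon b=b. \tag{3}$$

**Lemma 4.** *There is a functor $c$ from $\mathcal K(X,Y)$ to the category of cocones with vertex $Y$, given by $c(g)=(a,b,\varepsilon a)$ on 1-cells and $c(g)=(a,b)$ on 2-cells.*

*Proof.* For a 1-cell $g$, the 2-cell $\varepsilon a$ is an $L$-cell by (S3), and it goes from $fa=b\lambda$ to $a$. For a 2-cell $g$, write $a:a_0\Rightarrow a_1$. The condition on a morphism of cocones reads $a\circ(\varepsilon a_0)=(\varepsilon a_1)\circ(fa)$, which is the interchange law. Identities and composites are preserved because $L$ and $M$ are 2-functors. ∎

### 2.2 The colimit is a structure

The construction in this subsection is that of [7, §2.2]. The cocone $(\lambda_X,1_{MX},1_{\lambda_X})$ induces an $L$-cell $h:QX\to MX$. Then $\ell h$ has cocone $(\ell\lambda,\ell,1)$, and $(\alpha,1_\ell)$ is a morphism from this to $\kappa$. It induces an $L$-cell $\beta:\ell h\Rightarrow 1_{QX}$. We have
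$$hk=\lambda,\quad h\ell=1,\quad h\alpha=\lambda,\qquad \beta k=\alpha,\quad \beta\ell=\ell,\qquad h\beta=h. \tag{4}$$
The first five equations hold by construction. They show that $h\beta:h\Rightarrow h$ is an identity on both $k$ and $\ell$, which gives the sixth.

**Proposition 5.** *The operations $w=u$, $z=\ell\,\mu^M Mh$ and $\varepsilon=\beta$ make $QX$ a structure, and $c(\eta_X)=\kappa$.*

*Proof.* We have $f=\ell\,\mu^M\eta^M h=\ell h$, so $\beta$ has the required source. Axioms (S1) and (S3) hold because $QX$ is an $L$-algebra and $\beta$ is an $L$-cell. Since $h\ell=1$,
$$z\,Mz=\ell\,\mu^M M\mu^M M^2h=\ell\,\mu^M\mu^M M^2h=z\,\mu^M.$$
The rest of (S2) follows from $\beta\ell=\ell$ and $h\beta=h$. As $h$ is an $L$-cell, $z\lambda=\ell\,\mu^M\lambda\,Lh=\ell h u$, which is (S4). Finally,
$$u\,L\eta=k\,\mu^L L\eta^L=k,\qquad z\,M\eta=\ell\,\mu^M M(\lambda\eta^L)=\ell,\qquad \beta k=\alpha,$$
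and these say that $c(\eta_X)=\kappa$. ∎

### 2.3 The colimit is free

**Proposition 6.** *For every structure $Y$, the functor $\mathcal S(QX,Y)\to\mathcal K(X,Y)$, $\theta\mapsto\theta\,\eta_X$, is an isomorphism.*

*Proof.* By Lemma 4 and Definition 3, there is a functor $g\mapsto g^\sharp$ from $\mathcal K(X,Y)$ to $L\text{-Alg}_s(QX,Y)$ with $g^\sharp\kappa=c(g)$. It satisfies
$$g^\sharp\eta=w\,Lg\,\eta^L=g.$$
If $\theta$ is an $\mathcal S$-cell, it preserves the operations from which $c$ is built. Hence $\theta\kappa=\theta\,c(\eta)=c(\theta\eta)$, that is, $\theta=(\theta\eta)^\sharp$.

It remains to show that $g^\sharp$, which is an $L$-cell, is an $\mathcal S$-cell. With $a$ and $b$ as in Subsection 2.1, we claim that
$$f g^\sharp=b\,h. \tag{5}$$
Both sides are $L$-cells. By (3) and (4), both give $b\lambda$ on $k$ and $b$ on $\ell$. When $g$ is a 1-cell, both give an identity on $\alpha$, since $f\varepsilon=f$ and $h\alpha=\lambda$. This proves (5) for 1-cells. For a 2-cell $g$ the two sides are therefore parallel, and (5) holds again.

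Suppose $g$ is a 1-cell. Since $bh=g^\sharp\ell h$, equation (5) shows that the $L$-cells $\varepsilon g^\sharp$ and $g^\sharp\beta$ are parallel. Both give $\varepsilon a$ on $k$ and $b$ on $\ell$, so they are equal. Thus $g^\sharp$ preserves $\varepsilon$.

Finally, for any cell $g$, equations (1), (5) and (S2) give
$$z\,Mg^\sharp=z\,M(fg^\sharp)=z\,Mz\,M^2g\,Mh=z\,\mu^M M^2g\,Mh=b\,\mu^M Mh=g^\sharp\ell\,\mu^M Mh.$$
Thus $g^\sharp$ preserves $z$. ∎

### 2.4 The 2-monad and its algebras

**Theorem 7** (Hyland–Tasson). *The colimit $Q$ is a 2-monad. Its unit is $\eta=k\,\eta^L$. Its multiplication $\mu_X:Q^2X\to QX$ is the map of $L$-algebras with cocone $(u,\ \ell\,\mu^M Mh,\ \beta u)$.*

*Proof.* By Proposition 6, Subsection 1.4 applies to the forgetful 2-functor $\mathcal S\to\mathcal K$. The multiplication is $(1_{QX})^\sharp$, and $c(1_{QX})$ is the stated cocone. ∎

This is exactly the 2-monad of [7]. The unit and multiplication are the ones defined there. Also, since $c(\eta)=\kappa$, the cell $Qg=(\eta g)^\sharp$ has components $k\,Lg$ and $\ell\,Mg$, together with $\alpha\,Lg$ when $g$ is a 1-cell. So it is the cell induced on colimits by $Lg$ and $Mg$. Note that $Qg$ and $\mu_X$ are $\mathcal S$-cells by construction.

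To identify the algebras, we use the fact that equations pass to split quotients.

**Lemma 8.** *Let $A$ be a structure, and let $X$ carry operations $w,z,\varepsilon$ as in Definition 1, with no axioms assumed. Suppose that a 1-cell $e:A\to X$ preserves the three operations and has a section in $\mathcal K$. Then $X$ is a structure. Moreover, a cell $\theta$ from $X$ to a structure is an $\mathcal S$-cell whenever $\theta e$ is.*

*Proof.* For any 2-functor $R$, the 1-cell $Re$ has a section, so it can be cancelled from the right of an equation between cells.

Each side of each axiom is a cell $t_X$ from $RX$ to $X$, where $R$ is one of $\mathrm{Id},L,L^2,M,M^2$. It is built from the operations and the 2-natural transformations $\eta^L,\mu^L,\eta^M,\mu^M,\lambda$. All of these commute with $e$, so $t_X\,Re=e\,t_A$. An axiom $t_A=t'_A$ thus gives $t_X\,Re=t'_X\,Re$, and hence $t_X=t'_X$.

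If $\theta e$ preserves $\omega$, then $\theta\,\omega\,Te=\theta e\,\omega=\omega\,T\theta\,Te$, and so $\theta$ preserves $\omega$. Applying this first to 1-cells and then to 2-cells proves the last claim. ∎

**Theorem 9** (Hyland–Tasson). *The comparison 2-functor $\mathcal S\to Q\text{-Alg}_s$ is an isomorphism of 2-categories over $\mathcal K$. Its inverse sends an algebra $(X,x)$ to the structure with*
$$w=x\,k,\qquad z=x\,\ell,\qquad \varepsilon=x\,\alpha\,\eta^L.$$

*Proof.* The comparison equips a structure $Y$ with the action $x_Y=(1_Y)^\sharp$, which is the unique $\mathcal S$-map $QY\to Y$ with $x_Y\eta=1$. It leaves underlying cells unchanged.

*Objects.* Let $(X,x)$ be a $Q$-algebra. If a structure on $X$ has $x_X=x$, then $x$ preserves each operation and $x\eta=1$. This forces
$$\omega_X=x\;\omega_{QX}\,T\eta_X. \tag{6}$$
So there is at most one such structure. By Proposition 5, the three instances of (6) are the formulas in the statement.

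For existence, define operations on $X$ by (6). The 2-cell $\varepsilon_X=x\beta\eta$ has source $x\,z_{QX}\,\eta^M\eta=z_X\eta^M$ and target $x\eta=1$, as required. For each of the three operations,
$$
\begin{aligned}
\omega_X\,Tx
&=x\;\omega_{QX}\,TQx\;T\eta_{QX} &&\text{by naturality of }\eta\\
&=x\;Qx\;\omega_{Q^2X}\,T\eta_{QX} &&\text{as }Qx\text{ is an }\mathcal S\text{-map}\\
&=x\;\mu_X\;\omega_{Q^2X}\,T\eta_{QX} &&\text{as }(X,x)\text{ is an algebra}\\
&=x\;\omega_{QX}\,T(\mu_X\eta_{QX}) &&\text{as }\mu_X\text{ is an }\mathcal S\text{-map}\\
&=x\;\omega_{QX}.
\end{aligned}
$$
So $x:QX\to X$ preserves the operations, and it has the section $\eta_X$. By Lemma 8, $X$ is a structure. Now $x$ is an $\mathcal S$-map with $x\eta=1$, so $x=x_X$.

*Cells.* Let $X$ and $Y$ be structures, and let $\theta$ be a 1-cell or 2-cell of $Q$-algebras from $(X,x_X)$ to $(Y,x_Y)$. Then $\theta\,x_X=x_Y\,Q\theta$ is a composite of $\mathcal S$-cells. By Lemma 8 with $e=x_X$, the cell $\theta$ is an $\mathcal S$-cell.

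The comparison is therefore bijective on objects, on 1-cells and on 2-cells. ∎

Take $L=\mathrm{Id}$ and $\lambda=\eta^M$. Then (S1) forces $w=1$, and (S3) and (S4) hold automatically. We recover the following consequence, also drawn in [7].

**Corollary 10.** *If the arrows $\eta^M_X$ have colax colimits in $\mathcal K$, then the 2-category of left-semi $M$-algebras is strictly monadic over $\mathcal K$.*

## 3 The linear-non-linear 2-monad

### 3.1 Substitution from freeness

Let $\mathcal K=\mathbf{Cat}$. Let $L$ be the 2-monad for symmetric strict monoidal categories, $M$ the one for categories with strict finite products, and $\lambda$ the evident inclusion. As $L$ is finitary, $L\text{-Alg}_s$ is cocomplete [1], and Theorems 7 and 9 apply.

In the description of [7, §3.3], the objects of $QA$ are finite sequences of objects of $A$, each marked as linear or non-linear. They are tensor products of the objects $s^L=k\langle s\rangle$ and $s^M=\ell\langle s\rangle$ for $s\in A$.

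For a structure $Y$ and a functor $g:A\to Y$, the extension $g^\sharp$ is strict monoidal and satisfies
$$g^\sharp(s^L)=g(s),\qquad g^\sharp(s^M)=f(g(s)).$$
Taking $g=1_{QA}$ gives $\mu(t^L)=t$ and $\mu(t^M)=\ell h(t)$ for every context $t$. By (4), $\ell h$ marks every entry of $t$ as non-linear. So a context substituted in a linear position keeps its marks, while one substituted in a non-linear position becomes wholly non-linear. This is the substitution rule which motivated the construction.

### 3.2 Next steps

The programme of [7] continues with a description of pseudo $Q$-algebras and an extension of $Q$ to profunctors. The proof above concerns strict algebras, as does their theorem. It would be interesting to know whether a bicategorical form of Proposition 6 gives an equally short treatment of the pseudo case.

## References

[1] R. Blackwell, G. M. Kelly and A. J. Power, *Two-dimensional monad theory*, J. Pure Appl. Algebra 59 (1989), 1–41.

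[2] J. Bourke and R. Garner, *Algebraic weak factorisation systems I: accessible AWFS*, J. Pure Appl. Algebra 220 (2016). arXiv:1412.6559.

[3] E. J. Dubuc, *Kan Extensions in Enriched Category Theory*, Lecture Notes in Mathematics 145, Springer, 1970.

[4] T. Ehrhard and L. Regnier, *The differential lambda-calculus*, Theoret. Comput. Sci. 309 (2003), 1–41.

[5] M. Fiore, N. Gambino, M. Hyland and G. Winskel, *Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures*, Selecta Math. 24 (2018).

[6] J.-Y. Girard, *Linear logic*, Theoret. Comput. Sci. 50 (1987).

[7] M. Hyland and C. Tasson, *The linear-non-linear substitution 2-monad*, Proceedings of ACT 2020, EPTCS. arXiv:2005.09559.

[8] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, LMS Lecture Note Series 64, Cambridge University Press, 1982.

[9] S. Mac Lane, *Categories for the Working Mathematician*, 2nd edition, Springer, 1998.

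[10] D. Petrişan and R. Sarkis, *Semialgebras and weak distributive laws*, Proceedings of MFPS XXXVII, EPTCS. arXiv:2106.13489.
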